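\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,decorations.markings}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Foam}{\mathbf{F}_N}
\newcommand{\Symf}{\mathrm{Sym}_N}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
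\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{A short route to the decomposition of Kekul\'e webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grlj, Lei and Wagner which decomposes Kekul\'e webs in the $\GL_N$ foam category and categorifies the Kekul\'e relations. Indecomposability of the summands is deduced from positivity. This argument applies to every Kekul\'e web, and so settles the cases which they left open.
\end{abstract}

\maketitle

\section{Introduction}

Intertwiners between exterior powers of the vector representation of quantum $\GL_N$ are described by webs \cite{MOY,CKM}. Among the identities which they satisfy are the Kekul\'e relations of Morrison \cite{Mor}. These involve a family of webs $\Gamma_0,\dots,\Gamma_l$, each consisting of an oriented polygon with legs. The legs are the same throughout the family, and $i$ is the smallest label on the polygon of $\Gamma_i$. The basic example is the $2m$-gon $\Gamma_i^m$, whose legs are labeled $1$ and point alternately in and out (Figure~\ref{fig:web}).

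Webs are categorified by foams, through the evaluation formula of Robert and Wagner \cite{RW}. Grlj, Khovanov, Wu and Zhang \cite{GKWZ} split the hexagon $\Gamma_1^3$ into indecomposable objects for $N=4,5$. Grlj, Lei and Wagner \cite{GLW} then decomposed every Kekul\'e web in the Karoubi envelope of the foam category, and thereby categorified all of Morrison's relations. They proved that the summands are indecomposable for the family $\Gamma_i^m$, and left this open for other legs.

Our aim is a simpler proof of their result. It gives the following statement, with no restriction on the legs.

\begin{thm}
Let $\Gamma_0,\dots,\Gamma_l$ be a family of Kekul\'e webs. Let $m$ be the sum of the labels of the incoming legs, and put $n=N-m$.
\begin{enumerate}
\item If $m\geq N$, then every $\Gamma_i$ is indecomposable.
\item If $m<N$, then explicit orthogonal idempotents give decompositions
\[
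\Gamma_i\cong\bigoplus_{u=0}^{l-n}\qb{n}{i-u}X_u\qquad(0\leq i\leq l)
\]
in the Karoubi envelope, and every Kekul\'e relation lifts to an isomorphism.
\item The objects $X_0,\dots,X_{l-n}$ are indecomposable, and no two of them are isomorphic up to a grading shift.
\end{enumerate}
In particular, for $m,N\geq3$ and $1\leq i\leq N-2$, the web $\Gamma_i^m$ is indecomposable exactly when $m\geq N$.
\end{thm}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[semithick,every node/.style={font=\small},
 flow/.style={postaction={decorate},decoration={markings,
 mark=at position .58 with {\arrow{Stealth}}}}]
\foreach \t in {0,120,240}{
 \draw[flow] (\t:1)--(\t+60:1);
 \draw[flow] (\t+60:1)--(\t+120:1);
 \draw[flow] (\t:1)--(\t:1.8);
 \draw[flow] (\t+60:1.8)--(\t+60:1);
 \node at (\t:2.05) {$1$};
 \node at (\t+60:2.05) {$1$};
 \node at (\t+30:1.15) {$i$};
 \node at (\t+90:1.35) {$i+1$};}
\end{tikzpicture}
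\caption{The Kekul\'e web $\Gamma_i^m$ for $m=3$.}
\label{fig:web}
\end{figure}

The theorem also determines how many summands $\Gamma_i^m$ has and which of them are isomorphic. On these two points the statement printed in the introduction of \cite{GLW} needs a correction; see Corollary~\ref{cor:polygon} and Remark~\ref{rmk:correction}.

The main simplification is in part (3). In \cite[Section 8]{GLW}, $X_u$ is written as an alternating sum of webs, and the cancellations in its self-pairing are followed through a multiple sum of quantum binomials. We place $X_u$ inside the web where its multiplicity is largest, namely $\Gamma_{u+\lfloor n/2\rfloor}$. The lowest term of the self-pairing of this web is easy to find, and it is already accounted for by the multiplicities. By positivity there is no room for further endomorphisms of $X_u$ in nonpositive degree. The passage from pairings to ladders is taken from \cite{GLW}, following \cite{CKM}. Detecting indecomposability by a lowest term is a standard method, used for webs in \cite{Rob,GKWZ}.

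For part (2), the foams, their anticommutation relations and the resulting idempotents are those of \cite[Sections 5 and 6]{GLW}, as is the plan of sorting colorings by the pigments of the inserted facets. We reprove what we need, with three shortcuts. A factorization of the evaluation formula gives all the relations in one argument, without thick inserted facets or determinants. The relations are those of a Clifford algebra, so the usual Fock space argument replaces the transfer between corner algebras. Finally, Morrison's relations are read off from the quantum binomial theorem, without the Gaussian elimination of \cite[Section 4]{GLW}. Clifford actions of this kind are well known on the cohomology of Grassmannians, which is the case without legs; see \cite{KV,JLZ} for recent accounts and extensions.

\medskip
{\bf Summary of results:} Sections \ref{sec:webs} and \ref{sec:foams} state the facts on webs and foams that we use, none of which depends on \cite{GLW}. Section \ref{sec:insertion} establishes the Clifford relations. Section \ref{sec:karoubi} proves part (2) of the theorem, and Section \ref{sec:indec} proves the rest. We do not revisit the separate result of \cite[Section 7]{GLW}, which identifies one idempotent with a foam proposed in \cite{GKWZ}.

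\section{$\GL_N$ webs}\label{sec:webs}

Let $[a]=(q^a-q^{-a})/(q-q^{-1})$, and let $[a]!$ and $\qb{n}{a}$ be the corresponding factorials and binomials. The latter vanish unless $0\leq a\leq n$. For a Laurent series $T$ in $q$, we write $T\sim q^d$ if its lowest term is $q^d$, with coefficient $1$. For $0\leq a\leq n$, the binomial $\qb na$ lies in $\N[q^{\pm1}]$, is invariant under $q\mapsto q^{-1}$, and satisfies $\qb na\sim q^{-a(n-a)}$. The quantum binomial theorem reads
\begin{equation}\label{eq:binomial}
\prod_{s=0}^{n-1}\bigl(1+q^{2s-n+1}z\bigr)=\sum_{a=0}^n\qb na z^a.
\end{equation}

A \emph{web} is an oriented planar trivalent graph with edge labels in $\{0,\dots,N\}$, such that the incoming and outgoing labels have the same sum at each vertex. A diagram with a label outside this range is zero. If $W$ and $W'$ have the same boundary, then $\overline WW'$ is the closed web obtained by gluing $W'$ to the mirror image of $W$ with its orientations reversed.

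A \emph{ladder} consists of two upward strands joined by rungs. Let $\sE$ be the rung labeled $1$ which changes the labels $(\alpha,\beta)$ of the strands to $(\alpha+1,\beta-1)$, and let $\sF$ be the opposite rung. We use the following properties of the evaluation $\langle W\rangle$ of closed webs \cite{MOY,CKM}.
\begin{itemize}
\item[(W1)] It is invariant under isotopy in the sphere. Two disjoint circles labeled $\alpha$ and $\beta$ evaluate to $\qb N\alpha\qb N\beta$.
\item[(W2)] It respects the ladder relations: $\sE\sF-\sF\sE=[\alpha-\beta]$ on strands labeled $(\alpha,\beta)$, and a rung labeled $d$ equals $\sE^d/[d]!$ or $\sF^d/[d]!$, according to its direction.
\item[(W3)] It does not change if an oriented simple cycle is reversed and each label $\alpha$ on that cycle is replaced by $N-\alpha$ \cite{Wu}.
\end{itemize}

\section{$\GL_N$ foams and their evaluation}\label{sec:foams}

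We use the foams of \cite{RW}, embedded in $\mathbb R^3$, over the ring $\Symf=\Z[x_1,\dots,x_N]^{S_N}$ with $\deg x_p=2$. A facet labeled $d$ may be decorated by a symmetric polynomial in $d$ variables. A \emph{coloring} $c$ assigns to it a set of $d$ \emph{pigments} from $\{1,\dots,N\}$, so that along each binding the set on the thick facet is the disjoint union of the other two. Let $P(F,c)$ be the product of the decorations of $F$, each evaluated at the variables of the pigments of its facet.

Let $F$ be closed and colored. The facets containing $p$ form a closed oriented surface $F_p$, and those containing exactly one of $p,k$ form a closed surface $F_{pk}$. The facets containing both form a compact oriented surface $F_p\cap F_k$, bounded by the circles along which $F_p$ and $F_k$ separate. These circles have two \emph{types}, according to the cyclic order of the three adjacent facets. Equivalently, the type records on which side of the oriented surface $F_k$ the surface $F_p$ leaves. Let $\theta_{pk}$ count the circles with cyclic order ($p$ only, $k$ only, both), so that $\theta_{kp}$ counts the others. The evaluation of \cite{RW} is $\langle F\rangle=\sum_c\langle F,c\rangle\in\Symf$, where
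\[
\langle F,c\rangle=P(F,c)\prod_p(-1)^{p\chi(F_p)/2}\prod_{p<k}(-1)^{\theta_{pk}}(x_p-x_k)^{-\chi(F_{pk})/2}.
\]
It is convenient to remove the ordering of the pigments from this formula.

\begin{lemma}\label{lem:factor}
Put $A(x)=\prod_{p}(x-x_p)$ and $w_{pk}=(-1)^{\theta_{pk}}(x_p-x_k)^{\chi(F_p\cap F_k)}$. Then $w_{pk}=w_{kp}$, and
\[
\langle F,c\rangle=P(F,c)\prod_p\bigl(-A'(x_p)\bigr)^{-\chi(F_p)/2}\prod_{\{p,k\}}w_{pk}.
\]
\end{lemma}

\begin{proof}
The oriented surface $F_p\cap F_k$ has $\theta_{pk}+\theta_{kp}$ boundary circles, and its Euler characteristic has the same parity. Hence $w_{pk}=w_{kp}$. Now substitute $\chi(F_{pk})=\chi(F_p)+\chi(F_k)-2\chi(F_p\cap F_k)$. The factors raised to the power $-\chi(F_p)/2$ multiply to $(-1)^p\prod_{k<p}(x_k-x_p)\prod_{k>p}(x_p-x_k)=-A'(x_p)$.
\end{proof}

\begin{definition}
Fix a boundary $\varepsilon$. The objects of the \emph{foam category} $\Foam$ are formal sums of shifted webs with boundary $\varepsilon$. Morphisms are $\Symf$-linear combinations of foams, and a combination is zero if all its closures evaluate to zero. The degree of a foam is computed from any coloring as
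\begin{equation}\label{eq:degree}
\deg F=\deg P(F,c)-\sum_{p<k}\chi(F_{pk})+\deg\varepsilon,\qquad \deg\varepsilon=\frac12\sum_d d(N-d),
\end{equation}
where $d$ runs over the labels of the boundary points. Identity foams have degree $0$. The \emph{Karoubi envelope} $\Kar(\Foam)$ adjoins the images of idempotents of degree $0$. A nonzero object is \emph{indecomposable} if its only such idempotents are $0$ and $1$.
\end{definition}

By \cite[Theorem 3.30]{RW}, the foams from the empty web to a closed web $W$ form a free $\Symf$-module of graded rank $\langle W\rangle$. Bending the source of a foam to the top shows that the module $\Hom(W,W')$ of morphisms of all degrees is free of graded rank
\begin{equation}\label{eq:rank}
(W,W')=q^{\deg\varepsilon}\langle\overline WW'\rangle.
\end{equation}
Graded summands of such modules are again free. So the graded rank $(X,Y)\in\N[q^{\pm1}]$ of $\Hom(X,Y)$ is defined for all objects of $\Kar(\Foam)$.

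\section{Kekul\'e webs and the Clifford relations}\label{sec:insertion}

\begin{definition}
A \emph{Kekul\'e web} is a counterclockwise polygon in a disk, with a \emph{leg} joining each vertex to the boundary. Fix the labels and orientations of the legs. They determine the labels of the polygon up to a common constant, and we write $\Gamma_i$ for the web whose smallest polygon label is $i$. Let $N-l$ be the largest polygon label of $\Gamma_0$, so that $\Gamma_i=0$ unless $0\leq i\leq l$. Let $m$ be the sum of the labels of the incoming legs, which is also the sum for the outgoing legs, and put $n=N-m$. Note that $n\leq l$.

For $0\leq s<n$, the $s$-th \emph{Kekul\'e relation} is
\begin{equation}\label{eq:kekule}
\sum_{i=0}^l(-1)^i\qb is\qb{l-i}{n-1-s}\Gamma_i=0.
\end{equation}
\end{definition}

In terms of the sequences $a,b$ of \cite{Mor,GLW}, we have $m=\sum b-\sum a$ and $l=N+\min a-\max b$. The number called $r$ in \cite{GLW} is $n-1$.

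\begin{definition}[Facet insertion, after \cite{GLW}]
Take the product of the underlying graph with $[0,1]$, and call the part over the polygon the \emph{wall}. Glue in a horizontal disk labeled $1$ which spans the wall. With the labels of $\Gamma_i$ below the disk and those of $\Gamma_{i+1}$ above it, this is a foam $\psi\colon\Gamma_i\to\Gamma_{i+1}$. Its mirror image is a foam $\phi\colon\Gamma_{i+1}\to\Gamma_i$. We view both as endomorphisms of $\bigoplus_i\Gamma_i$.

Let $R$ be the $\Symf$-algebra of decorations of the facets over the legs. These facets run from bottom to top, so $R$ commutes with $\psi$ and $\phi$. For $f\in R[x]$, define $\psi(f)$ and $\phi(f)$ by decorating with $f$, where $x$ is the variable of the disk.
\end{definition}

The colorings of composites of these foams are easy to describe. Let $\mu_k$ be the number of incoming legs which carry the pigment $k$, so that $\sum_k\mu_k=m$. Call $k$ \emph{free} if $\mu_k=0$. A generic horizontal slice of $F_k$ is empty or the whole polygon if $k$ is free. Otherwise it consists of $\mu_k$ disjoint arcs, each running from a leg to a leg. The pigment of a disk fills the polygon on one side of that disk and misses it on the other, so it is free. Every other pigment passes the level of the disk unchanged.

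Let $B\in R[x]$ be the product of the polynomials $x^d-e_1x^{d-1}+\dots+(-1)^de_d$ over the incoming legs, where $d$ is the label of the leg and the $e_j$ are its elementary symmetric decorations. Thus $B$ is monic of degree $m$, and in a coloring it becomes $\prod_k(x-x_k)^{\mu_k}$.

\begin{lemma}\label{lem:degree}
The foams $\psi(x^s)$ and $\phi(x^s)$ have degree $2s-n+1$.
\end{lemma}

\begin{proof}
Let $p$ be the pigment of the disk, and compare with the identity of the source in \eqref{eq:degree}. Only the surfaces $F_{pk}$ differ. In the identity foam $\chi(F_{pk})=\mu_k$, while in our foam $F_{pk}$ deformation retracts onto the disk. So the degree is $2s-\sum_{k\neq p}(1-\mu_k)=2s-(N-1)+m$.
\end{proof}

The next proposition is the only foam computation that we need; compare \cite[Theorem 5.3 and Corollary 5.6]{GLW}. We write $\{y,z\}=yz+zy$, and $\Res$ for the coefficient of $x^{-1}$ in an expansion in descending powers of $x$.

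\begin{proposition}\label{prop:anticommute}
There is a sign $\sigma$, depending only on $m$, such that for all $f,g\in R[x]$
\[
\{\psi(f),\psi(g)\}=\{\phi(f),\phi(g)\}=0,\qquad
\{\psi(f),\phi(g)\}=\sigma\Res\frac{fgB}{A}.
\]
\end{proposition}

\begin{proof}
Close up the two terms of an anticommutator with the same arbitrary foam, and apply Lemma~\ref{lem:factor}. We sort the colorings by the pigments of the two disks.

\emph{Distinct pigments $p$ and $k$.} Exchange the heights of the disks, each keeping its pigment and its decoration. This matches the colorings of one term with those of the other. Any third surface $F_j$ is vertical in the region concerned, so the pairs $(F_p,F_j)$ and $(F_k,F_j)$ change by isotopies. Hence only the factor $w_{pk}$ can change. There are two cases, shown in Figure~\ref{fig:exchange}.

If both disks raise the labels, or both lower them, then $F_p\cap F_k$ ends on the wall at one horizontal circle. One of the two pigments turns inward there, and the exchange switches which one. If one disk raises and the other lowers, then the exchange creates or removes a component of $F_p\cap F_k$, namely the annulus between the disks. Its two boundary circles have opposite types, since $p$ turns inward at one and $k$ at the other. In both cases $\chi(F_p\cap F_k)$ is unchanged and $\theta_{pk}$ changes by one. So the matched colorings cancel.

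\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick,every node/.style={font=\small}]
\foreach \s in {0,2.8,7,9.8}{\draw[thin,dotted] (\s,0)--(\s,1.8);}
\draw[red] (-1,.55) node[left]{$p$}--(0,.55)--(0,1.25);
\draw[blue] (-1,1.25) node[left]{$k$}--(0,1.25);
\draw[line width=3pt] (0,1.25)--(0,1.8);
\node at (.75,.9) {$\leftrightarrow$};
\draw[blue] (1.8,.55) node[left]{$k$}--(2.8,.55)--(2.8,1.25);
\draw[red] (1.8,1.25) node[left]{$p$}--(2.8,1.25);
\draw[line width=3pt] (2.8,1.25)--(2.8,1.8);
\draw[red] (6,.55) node[left]{$p$}--(7,.55)--(7,1.8);
\draw[blue] (6,1.25) node[left]{$k$}--(7,1.25)--(7,0);
\draw[line width=3pt] (7,.55)--(7,1.25);
\node at (7.75,.9) {$\leftrightarrow$};
\draw[blue] (8.8,.55) node[left]{$k$}--(9.8,.55)--(9.8,0);
\draw[red] (8.8,1.25) node[left]{$p$}--(9.8,1.25)--(9.8,1.8);
\end{tikzpicture}
\caption{Exchanging two disks, in a vertical section through the wall. The inside of the polygon is on the left, and $F_p\cap F_k$ is bold.}
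\label{fig:exchange}
\end{figure}

\emph{A common pigment $p$.} This occurs only in $\{\psi(f),\phi(g)\}$. Such a coloring of either term amounts to a coloring of the closed-up identity foam together with a free pigment $p$. If $p$ is absent from the wall, we add a sphere to $F_p$ and obtain a coloring of $\phi(g)\psi(f)$. If $p$ is present, we cut the tube $F_p$, cap it with two disks, and obtain a coloring of $\psi(f)\phi(g)$. Either way, $\chi(F_p)$ increases by $2$.

Let $k\neq p$. Between the disks, $F_k$ meets the wall in $\mu_k$ rectangles, or possibly in an annulus if $k$ is free. In the first case these pieces are added to $F_p\cap F_k$ as new components. In the second they are removed from it, and each rectangle removed severs a vertical strip. Either way, $\chi(F_p\cap F_k)$ increases by $\mu_k$.

Along every boundary circle affected, before or after the change, $F_p$ leaves on the inner side of $F_k$: either $p$ turns into a disk, or $k$ turns into a leg. So all these circles have the same type. One of $\theta_{pk},\theta_{kp}$ is therefore unchanged, and the orientation conventions alone decide which. Since $w_{pk}=w_{kp}$, this factor is multiplied by $(\eta(x_p-x_k))^{\mu_k}$ for a universal sign $\eta$.

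Altogether, the contribution of the coloring of the identity is multiplied by
\[
\sigma\,\frac{f(x_p)g(x_p)B(x_p)}{A'(x_p)},\qquad\sigma=-\eta^m.
\]
This expression vanishes if $p$ is not free, so we may sum it over all pigments $p$. By partial fractions, the sum is $\sigma\Res(fgB/A)$.
\end{proof}

\begin{corollary}\label{cor:clifford}
For $0\leq s<n$, let $g_s$ be the quotient in the Euclidean division of $A$ by $x^{s+1}B$. Put $\psi_s=\psi(x^s)$ and $\phi_s=\sigma\phi(g_s)$. Then $\deg\psi_s=-\deg\phi_s=2s-n+1$, and
\[
\{\psi_s,\psi_t\}=\{\phi_s,\phi_t\}=0,\qquad\psi_s^2=\phi_s^2=0,\qquad\{\psi_s,\phi_t\}=\delta_{st}.
\]
\end{corollary}

\begin{proof}
The degrees follow from Lemma~\ref{lem:degree}, as $g_s$ is homogeneous with leading term $x^{n-1-s}$. The squares vanish because morphism spaces have no torsion. For the last relation write $A=x^{t+1}Bg_t+\rho$, with $\rho$ of degree at most $m+t$ in $x$. Then
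\[
x^sg_tB/A=x^{s-t-1}-x^{s-t-1}\rho/A,
\]
and the last term has degree at most $s-1-n\leq-2$ in $x$. So the residue is $\delta_{st}$.
\end{proof}

\section{The Kekul\'e relations in $\Kar(\Foam)$}\label{sec:karoubi}

In this section $n\geq1$. By Corollary~\ref{cor:clifford}, $\phi_s\psi_s$ and $\psi_s\phi_s$ are complementary idempotents of degree $0$ on each $\Gamma_i$, and they commute with $\psi_t$ and $\phi_t$ for $t\neq s$.

\begin{definition}
For $S\subseteq\{0,\dots,n-1\}$ put
\[
\pi_S=\prod_{s\in S}\psi_s\phi_s\prod_{s\notin S}\phi_s\psi_s.
\]
Let $X_u$ be the image of $\pi_\emptyset$ on $\Gamma_u$.
\end{definition}

\begin{theorem}\label{thm:decomposition}
The $\pi_S$ are orthogonal idempotents with sum $1$, and the image of $\pi_S$ on $\Gamma_i$ is a shift of $X_{i-|S|}$. Moreover, $X_u=0$ unless $0\leq u\leq l-n$, and
\begin{equation}\label{eq:decomposition}
\Gamma_i\cong\bigoplus_{a=0}^{n}\qb na X_{i-a}.
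\end{equation}
\end{theorem}

\begin{proof}
The $\pi_S$ are the terms in the expansion of $1=\prod_s(\psi_s\phi_s+\phi_s\psi_s)$, so they are orthogonal idempotents. Let $\psi_S$ be the product of the $\psi_s$ with $s\in S$ in increasing order, and $\phi_S$ the product of the $\phi_s$ in decreasing order. The commutation just noted gives
\[
(\psi_S\pi_\emptyset)(\pi_\emptyset\phi_S)=\pi_S,\qquad(\pi_\emptyset\phi_S)(\psi_S\pi_\emptyset)=\pi_\emptyset.
\]
Thus the image of $\pi_S$ on $\Gamma_i$ is $X_{i-|S|}$, shifted by $\deg\psi_S=\sum_{s\in S}(2s-n+1)$. Summing over $S$ and using \eqref{eq:binomial} gives \eqref{eq:decomposition}. Finally, $X_u$ is a summand of both $\Gamma_u$ and $\Gamma_{u+n}$, so it vanishes unless $0\leq u\leq l-n$.
\end{proof}

The Kekul\'e relations now follow by counting multiplicities.

\begin{corollary}\label{cor:kekule}
Let $\kappa\colon\{0,\dots,l\}\to\N[q^{\pm1}]$ be a $\Q(q)$-linear combination of the functions $i\mapsto q^{i(n-1-2t)}$ with $0\leq t<n$. Then
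\[
\bigoplus_{i\text{ even}}\kappa(i)\,\Gamma_i\cong\bigoplus_{i\text{ odd}}\kappa(i)\,\Gamma_i.
\]
This applies to $\kappa(i)=\qb is\qb{l-i}{n-1-s}$, so every relation \eqref{eq:kekule} lifts to an isomorphism.
\end{corollary}

\begin{proof}
The product in \eqref{eq:binomial} vanishes at $z=-q^{n-1-2t}$. Hence $\sum_{i=0}^l(-1)^i\kappa(i)\qb n{i-u}=0$ for $0\leq u\leq l-n$. By \eqref{eq:decomposition}, each $X_u$ has the same graded multiplicity on the two sides.

For $0\leq i\leq l$, the product $\qb is\qb{l-i}{n-1-s}$ is a constant multiple of $\prod_{j=0}^{s-1}[i-j]\prod_{j=0}^{n-2-s}[l-i-j]$. Each of these $n-1$ factors is a linear combination of $q^i$ and $q^{-i}$, so the product has the required form.
\end{proof}

\begin{example}
For the hexagons $\Gamma_i^3$ with $N=4$ we have $n=1$ and $l=3$. The four webs decompose as $X_0$, $X_0\oplus X_1$, $X_1\oplus X_2$ and $X_2$. This gives the benzene relation $\Gamma_0\oplus\Gamma_2\cong\Gamma_1\oplus\Gamma_3$.
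\end{example}

\begin{remark}
The other formulations in \cite{GLW} follow as well. Their simplified and transformed relations are the cases $\kappa(i)=q^{i(n-1-2t)}$ and $\kappa(i)=\qb{n-1+j-i}{n-1}$ with $l-n<j\leq l$. Their categorification in the homotopy category is the complex $\Gamma_0\to\dots\to\Gamma_l$ with differential $\psi_s$, which is contracted by $\phi_s$. Inverting the series \eqref{eq:binomial} shows that $X_u$ has class $\sum_k(-1)^k\qb{n-1+k}k\Gamma_{u-k}$ in the Grothendieck group. For the family $\Gamma_i^m$, these classes are their $2m$-valent vertices.
\end{remark}

\section{Indecomposability of the summands}\label{sec:indec}

\subsection{The lowest terms of the web pairing}

Here $n$ may have any sign. Put $\nu(a)=a(n-a)$ for $a\in\Z$.

\begin{lemma}\label{lem:pairing}
For $0\leq i,j\leq l$ we have
\[
(\Gamma_j,\Gamma_i)=\sum_{k=\max(0,\,i+j-l)}^{\min(i,j)}T_k,\qquad\text{where}\quad T_k\sim q^{-\nu(i-k)-\nu(j-k)}.
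\]
\end{lemma}

\begin{proof}
On the sphere, $\overline{\Gamma_j}\Gamma_i$ consists of two concentric, oppositely oriented polygons joined by the legs. Applying (W3) to the polygon of $\Gamma_j$ turns it into the annular closure of a ladder. Let $1_h$ be the pair of strands labeled $(i+h,N-j-h)$, and cut the ladder at a place where $h=0$. By (W2) it equals $Y/\prod_d[d]!$, where $d$ runs over the labels of the legs and $Y$ is a word with $m$ letters $\sE$ and $m$ letters $\sF$. Along $Y$, the index $h$ takes exactly the values $0,\dots,N-l$. Write $\tau$ for the evaluation of annular closures. Since $\sum_dd=2m$, Equation \eqref{eq:rank} gives
\begin{equation}\label{eq:prefactor}
(\Gamma_j,\Gamma_i)=C\,\tau(Y),\qquad C=\frac{q^{\deg\varepsilon}}{\prod_d[d]!}\sim q^{\frac12\sum_d(d(N-d)+d(d-1))}=q^{m(N-1)}.
\end{equation}

Modulo (W2), the ladders between the $1_h$ span a finite-dimensional quotient of $U_q(\mathfrak{sl}_2)$ over $\Q(q)$, in which $1_h$ projects onto the weight $i+j-N+2h$. By complete reducibility \cite[Chapter 2]{Jan}, this quotient is a product of matrix algebras. As $\tau$ is a trace on it, we can write $\tau=\sum_kt_k\tr_{L_k}$, where $L_k$ is the simple module whose lowest weight sits at $h=-k$. Put $a=i-k$ and $b=j-k$. Then $L_k$ has highest weight $\lambda=N-a-b\geq0$, and its weight spaces are lines indexed by $-k\leq h\leq\lambda-k$. These intervals are nested, so (W1) gives
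\[
t_k=\tau(1_{-k})-\tau(1_{-k-1})=\qb Na\qb Nb-\qb N{a-1}\qb N{b-1}.
\]
This is zero if $k>\min(i,j)$. Otherwise $t_k\sim q^{-a(N-a)-b(N-b)}$, because the second product either vanishes or begins $2\lambda+2$ degrees above the first.

The word $Y$ acts on $L_k$ by zero unless $[0,N-l]\subseteq[-k,\lambda-k]$, that is, unless $k\geq\max(0,i+j-l)$. Suppose that this holds. The word steps from $h$ to $h+1$ as often as it steps back. So $\tr_{L_k}(Y)$ is a product of $m$ scalars, each the eigenvalue of $\sF\sE$ at some $h$ with $0\leq h<N-l$. This eigenvalue is
\[
[k+h+1][\lambda-k-h]\sim q^{1-\lambda}.
\]
Hence $T_k=C\,t_k\tr_{L_k}(Y)$ has lowest coefficient $1$, in degree
\[
m(N-1)-a(N-a)-b(N-b)+m(1-\lambda)=-\nu(a)-\nu(b).\qedhere
\]
\end{proof}

\subsection{Positivity and indecomposability}

The exponents in Lemma~\ref{lem:pairing} are also the lowest degrees of the multiplicities in \eqref{eq:decomposition}, since $\qb na\sim q^{-\nu(a)}$. Comparing the two finishes the proof of the main theorem.

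\begin{theorem}\label{thm:indecomposable}
If $n\leq0$, then $(\Gamma_j,\Gamma_i)\in\delta_{ij}+q\N[q]$ for $0\leq i,j\leq l$. If $n\geq1$, then $(X_v,X_u)\in\delta_{uv}+q\N[q]$ for $0\leq u,v\leq l-n$. In each case the objects listed are indecomposable, and no two are isomorphic up to a shift.
\end{theorem}

\begin{proof}
If $n\leq0$, then $\nu(0)=0$ and $\nu(a)<0$ for $a>0$. So every $T_k$ begins in positive degree, except that $T_k\sim1$ when $k=i=j$. This is the first claim.

Let $n\geq1$. On the integers, $\nu$ attains its maximum $\nu_0$ exactly on $M=\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. Given $u$ and $v$, put $i=u+\lfloor n/2\rfloor$ and $j=v+\lfloor n/2\rfloor$. By \eqref{eq:decomposition},
\begin{equation}\label{eq:compare}
(\Gamma_j,\Gamma_i)=\sum_{a,b=0}^n\qb na\qb nb\,(X_{j-b},X_{i-a}).
\end{equation}
By Lemma~\ref{lem:pairing}, the left side has no terms below degree $-2\nu_0$. All coefficients on the right are nonnegative, so the summand with $a=b=\lfloor n/2\rfloor$ shows that $(X_v,X_u)\in\N[q]$. This holds for all $u,v$. Let $\gamma_{u,v}$ be the constant term of $(X_v,X_u)$, which is zero if an index is negative.

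Now compare the coefficients of $q^{-2\nu_0}$ in \eqref{eq:compare}. On the left, $T_k$ contributes $1$ if $i-k$ and $j-k$ lie in $M$, and $0$ otherwise. For such $k$ the bounds $i+j-l\leq k\leq\min(i,j)$ hold automatically, the first because $(i-k)+j\leq n+v\leq l$. Only the condition $k\geq0$ remains, and so
\[
\sum_{a,b\in M}\gamma_{i-a,j-b}=\#\{(a,b)\in M^2: i-a=j-b\geq0\}.
\]
For even $n$, this says that $\gamma_{u,v}=\delta_{uv}$. For odd $n$, the left side is $\gamma_{u,v}+\gamma_{u-1,v}+\gamma_{u,v-1}+\gamma_{u-1,v-1}$. By induction on $u+v$, the last three terms equal the contributions of the same pairs $(a,b)$ on the right. Again $\gamma_{u,v}=\delta_{uv}$.

In both cases, the endomorphisms of degree $0$ of each object form the ring $\Z$, so the object is indecomposable. Nonzero homogeneous morphisms between two different objects have positive degree, so no two of them are mutually inverse.
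\end{proof}

We end by specializing to the webs of Figure~\ref{fig:web}.

\begin{corollary}\label{cor:polygon}
Let $m,N\geq3$. For $1\leq i\leq N-2$, the web $\Gamma_i^m$ is indecomposable if and only if $m\geq N$. If $m<N$ and $0\leq i\leq N-1$, then its identity is a sum of
\[
\sum_{c=\max(0,\,i-m+1)}^{\min(N-m,\,i)}\binom{N-m}{c}
\]
orthogonal idempotents with indecomposable images. Two of these images are isomorphic up to a shift if and only if they belong to the same value of $c$.
\end{corollary}

\begin{proof}
The case $m\geq N$ is part of Theorem~\ref{thm:indecomposable}. Let $m<N$. Here $l=N-1$ and $l-n=m-1$. By Theorems \ref{thm:decomposition} and \ref{thm:indecomposable}, the required idempotents are the $\pi_S$ for which $c=|S|$ satisfies $0\leq i-c\leq m-1$. If $1\leq i\leq N-2$, then at least two values of $c$ occur, so $\Gamma_i^m$ is decomposable.
\end{proof}

\begin{remark}\label{rmk:correction}
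The theorem in the introduction of \cite{GLW} has the range $\max(0,i-m-1)\leq c\leq\min(N-1-m,i-1)$, and asserts that all the summands are isomorphic up to shifts. This cannot hold as printed. For $N=5$, $m=3$ and $i=4$ it predicts three summands. But applying (W3) to both polygons gives $(\Gamma_4^3,\Gamma_4^3)=q^{12}[5]^3\sim1$, so this web is indecomposable. Corollary~\ref{cor:polygon} gives the exact range and the exact isomorphism classes, and it agrees with the decomposition in the body of that paper \cite[Theorem 6.13]{GLW}.
\end{remark}

\end{document}
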